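\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{ex}{Example}
\newenvironment{introthm}[1]{\begin{trivlist}\item{\bf Theorem (#1).}\ \it}{\end{trivlist}}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\XX}{\mathcal X}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\ww}{\mathbf w}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\sA}{\mathsf A}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\Rep}{\mathrm{Rep}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
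\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\IN}{in}
\DeclareMathOperator{\Wir}{Wir}
\DeclareMathOperator{\Tab}{Tab}

\begin{document}

\title{Three positive formulae for affine type $A$ quiver polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove component, pipe and tableau formulae for the equivariant class of every orbit closure of every quiver whose underlying graph is a cycle. The orientation and the characteristic are arbitrary, and so are the eigenvalues and Jordan blocks of the representation. The case of an equioriented chain is due to Knutson, Miller and Shimozono. The first two formulae come from reduced Gr\"obner degenerations: under a single term order, all of these orbit closures have squarefree initial ideals, although some are not normal. The third formula counts Buch's quiver coefficients by lists of increasing tableaux.

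The main step is to send the eigenvalues to zero. We show that the limit of an orbit closure is a reduced union of orbit closures of sums of strings, and we list them. Reducedness follows from Frobenius splitting together with a connectedness property of certain varieties of subrepresentations. The tableau formula is then deduced by a calculation in nilCoxeter algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

\subsection*{Overview}

Maps of vector bundles, arranged along the arrows of a quiver, divide the base into loci according to the isomorphism type of the fibre. The classes of these loci are universal polynomials in the Chern roots, called quiver polynomials. Buch and Fulton introduced them for a chain of maps that all point the same way \cite{BF}. For such chains Knutson, Miller and Shimozono found four positive formulae: the ratio, pipe, component and tableau formulae \cite{KMS}. Versions in $K$-theory followed in \cite{Buc05,Mil}. The component formula was extended to all orientations of a chain by Buch and Rim\'anyi \cite{BR}. Kinser, Knutson and Rajchgot then extended the first three formulae, in $K$-theory as well \cite{KKR}. Buch defined the integers that a tableau formula should count for any quiver without oriented cycles, and found such a formula in type $A_3$ \cite{Buc08}.

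In this paper the chain is closed up into a cycle. The resulting family of quivers includes the classification problems for matrix pencils and for conjugacy classes. It contains all chains, because one of the vector spaces may be zero. Three new difficulties appear. There are infinitely many orbits, since going around the cycle can produce a matrix with any Jordan form. Most of these orbits contain no lacing diagram, so it is not clear what should index the terms of a formula. Finally, orbit closures can fail to be unibranch or Cohen--Macaulay \cite{Zwa03}, so their geometry cannot be imported from Schubert varieties. We show that the component, pipe and tableau formulae nevertheless hold for every orbit.

\subsection*{The three formulae}

Fix an algebraically closed field $\kk$. Let $Q$ have vertex set $\ZZ/n$, where $n\ge1$, and one arrow $a_i$ between $i-1$ and $i$ for each $i$. The arrow $a_i$ is either \textbf{forward}, going from $i-1$ to $i$, or \textbf{backward}, going from $i$ to $i-1$. We number the vertices so that $a_1$ is forward. Write $ta$ and $ha$ for the tail and head of an arrow~$a$.

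Given dimensions $r_i$, let $\Rep$ be the space of lists $\phi=(\phi_a)$ of matrices of sizes $r_{ta}\times r_{ha}$, acting on row vectors in $V_i=\kk^{r_i}$. The group $G=\prod GL_{r_i}$ acts by $g\cdot\phi=(g_{ta}\phi_ag_{ha}^{-1})$. We write $T$, $B_\pm$ and $U_\pm$ for its diagonal, triangular and unitriangular subgroups, with $+$ meaning upper. For $M\in\Rep$ let $\Omega_M$ be the closure of $G\cdot M$. The \textbf{quiver polynomial} $\QQ_M$ is the $T$-equivariant Chow class, or multidegree, of $\Omega_M$. It is a polynomial in alphabets $\xx^i=x^i_1,\dots,x^i_{r_i}$, and the matrix entry $z^a_{\alpha\beta}$ has weight $x^{ta}_\alpha-x^{ha}_\beta$.

For integers $s\le e$, the \textbf{string} $S[s,e]$ has a basis $b_s,\dots,b_e$, with $b_j$ at the vertex $j$ mod $n$. For $s<j\le e$ the arrow $a_j$ sends one of $b_{j-1},b_j$ to the other, according to its direction. All other matrix entries are zero. The string is \textbf{forward} if $a_s$ and $a_{e+1}$ are both forward, and \textbf{backward} if both are backward. A \textbf{band} is a representation in which all arrows are invertible. It is determined by the conjugacy class of its \textbf{monodromy} $\phi_{a_1}^{\pm1}\cdots\phi_{a_n}^{\pm1}$, where the backward arrows are inverted. Every $M$ is the direct sum of a band and a sum $N$ of strings.

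Let $\mu_1,\dots,\mu_l$ be the degrees of the nonconstant invariant factors of the monodromy of this band. Regard $N$ as also containing an unlimited supply of empty forward strings $S[s,s-1]$, for each forward arrow $a_s$. A \textbf{lengthening} of $M$ is a sum of strings obtained from $N$ by choosing $l$ different forward summands and replacing the $j$th one, $S[s,e]$, by $S[s,e+n\mu_j]$. It has the same dimension vector as $M$.

\subsubsection*{Component formula (lacing diagrams)}

A \textbf{lacing diagram} is a point $\ww=(w_a)$ of $\Rep$ made of partial permutation matrices. Let $\OO(\ww)$ be the product of the matrix Schubert varieties $\overline{B_-w_aB_+}$ for forward arrows and $\overline{B_+w_aB_-}$ for backward arrows. Its codimension is the \textbf{length} $\ell(\ww)$. By \cite[Theorem~A]{KM} its class is the product
\[
 \Sch_\ww=\prod_a\Sch_{w_a}(\xx^{ta}-\xx^{ha})
\]
of double Schubert polynomials, where for a backward arrow $w_a$ is rotated by $180^\circ$ and both alphabets are reversed. Among all lacing diagrams that are isomorphic to some lengthening of $M$, let $W(M)$ be the set of those of least length.

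\begin{introthm}{Component formula}
Every orbit closure $\Omega_M$ has a Gr\"obner degeneration to the reduced union of the varieties $\OO(\ww)$ for $\ww\in W(M)$. In particular
\[
 \QQ_M=\sum_{\ww\in W(M)}\Sch_\ww .
\]
\end{introthm}

\begin{ex}
Take $n=3$, with arrows $a_1\colon0\to1$, $a_2\colon1\to2$ and $a_3\colon0\to2$, and let all $r_i$ equal $1$. The band with eigenvalue $\lambda$ has orbit closure $z_1z_2=\lambda z_3$. Its lengthenings are $S[1,3]$ and $S[2,4]$, with orbit closures $z_1=0$ and $z_2=0$. The formula reads $\QQ_M=(x^0-x^1)+(x^1-x^2)$.
\end{ex}

\subsubsection*{Pipe formula}

Let $\RP(M)$ be the set of ways to choose $\ww\in W(M)$ and a reduced pipe dream for each $w_a$, with the same rotation convention for backward arrows. We identify $D\in\RP(M)$ with the set of variables $z^a_{\alpha\beta}$ at its crossing tiles.

\begin{introthm}{Pipe formula}
There is a term order on $\kk[\Rep]$ such that, for every $M$, the initial ideal of $\Omega_M$ is $\bigcap_{D\in\RP(M)}\langle D\rangle$. In particular this ideal is squarefree, and
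\[
 \QQ_M=\sum_{D\in\RP(M)}\ \prod_{z^a_{\alpha\beta}\in D}(x^{ta}_\alpha-x^{ha}_\beta).
\]
\end{introthm}

Both results are proved in Theorem~\ref{t:main}. Since they hold for schemes, they also give the class in equivariant $K$-theory (Corollary~\ref{c:K}).

\subsubsection*{Tableau formula (wirings)}

Attach to the vertex $i$ the difference of alphabets
\[
 \yy^i=\xx^i-\sum_{a:\,ta=i}\xx^{ha}.
\]
A \emph{wiring} is a list of permutations $\pi_i$, one for each vertex, drawn side by side around a cylinder. Definition~\ref{d:wiring} selects a finite set $\Wir(M)$ of wirings by prescribing where the wires begin and end, and asking for the fewest crossings. Let $\Tab(M)$ be the set of lists $(P_i)$ of tableaux, strictly increasing along rows and columns, whose reading words are reduced words for the permutations in some $\pi\in\Wir(M)$. Write $F_{\pi_i}$ for the Stanley symmetric function of $\pi_i$, and $\lambda(P_i)$ for the shape of $P_i$.

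\begin{introthm}{Tableau formula}
For every $M$,
\[
 \QQ_M=\sum_{\pi\in\Wir(M)}\prod_iF_{\pi_i}(\yy^i)=\sum_{(P_i)\in\Tab(M)}\prod_is_{\lambda(P_i)}(\yy^i),
\]
and each $P_i$ has at most $r_i$ rows.
\end{introthm}

This is Theorem~\ref{t:tableau}. When $Q$ is not an oriented cycle, the bound on the rows shows that the coefficients are those of Buch (Corollary~\ref{c:buch}).

\begin{ex}
In the example above there are three wirings, each with one crossing. They give
\[
 \QQ_M=s_1(\yy^0)+s_1(\yy^1)+s_1(\yy^2)=(x^0-x^1-x^2)+(x^1-x^2)+x^2 .
\]
Example~\ref{ex:zwara} treats an orbit closure that is not normal.
\end{ex}

\subsection*{Proofs via two degenerations}

We first multiply the arrow $a_1$ by a scalar and let the scalar tend to zero. A torus acting on a transversal slice shows that the components of the limit are orbit closures of lengthenings, each with multiplicity one. We then apply the degeneration of \cite{KMS} to this union.

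The hard point is to exclude embedded components in the first limit. They would arise if two branches of the family met only in the special fibre. This is a real concern, since the orbit closures need not be unibranch. We join all arcs of the family that approach a given point, first by moving them into one tube of the module category and then by using a connected variety of subrepresentations. The reduced special fibre is Frobenius split, hence weakly normal, and this completes the argument.

The tableau formula in \cite{KMS} rests on adding many copies of a projective-injective representation. A cycle has no such representation of finite dimension. Instead we split the generating function for Stanley symmetric functions into two factors, and slide one factor across each arrow.

\subsection*{Related notions and extensions}

It is remarked in \cite{KMS} that the orbit degeneration there can be applied to nilpotent representations of an oriented cycle. Our treatment of sums of strings combines it with several known ideas. These are the filtrations of Gelfand and Ponomarev \cite{GP}, Brion's degeneration of the diagonal \cite{Bri}, the method by which He and Thomsen split $G$-Schubert varieties \cite{HT}, and Knutson's use of splittings to control initial ideals \cite{Knu}. For nilpotent matrices a simultaneous splitting is due to Mehta and van der Kallen \cite{MvdK}. For a single loop, our first degeneration is the passage from a conjugacy class to its asymptotic cone \cite{BoK}. For a band with scalar monodromy on an oriented cycle, its reducedness is a theorem of G\"ortz \cite{Gor}, which we use. For chains, see \cite{LR} for combinatorial proofs of the component formulae and \cite{Elk} for Chern--Schwartz--MacPherson classes.

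Chains and cycles are the only connected graphs without a branch point, and the component formula fails in this form at the simplest branch point. Let three lines with weights $a,b,c$ map to a plane with weights $y_1,y_2$. Each arrow must choose an order for $y_1,y_2$, so two of them choose the same one. The Schubert polynomials of degree one are then, say, $a-y_1$, $b-y_1$ and $c-y_j$. The class $a+b-y_1-y_2$ of the locus where the first two vectors are dependent is not in their span.

We do not prove a ratio formula. The example of \cite{Zwa03} shows that there can be no Zelevinsky isomorphism onto an open subset of a Schubert variety. We also leave open a tableau formula in $K$-theory, and tableau formulae for the affine types $D$ and $E$.

\subsection*{Organization}

Part~1 collects the representation theory. Part~2 degenerates sums of strings. Part~3 treats arbitrary orbits and proves the component and pipe formulae. Part~4 deduces the tableau formula.

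\part{Geometry of quiver loci}

\section{Strings and bands}

Write $\hom$ for the dimension of $\Hom$. The difference $\hom(X,X')-\dim\Ext^1(X,X')$ is the Euler form $\langle X,X'\rangle$, which depends only on dimension vectors. The normal space to the orbit of $M$ at $M$ is $\Ext^1(M,M)$. The following facts are classical; see \cite[Section~3.6]{Rin} and \cite{BuR}.

\begin{prop}\label{p:tame}
The indecomposable representations are the strings and the bands whose monodromy is one Jordan block.
\begin{enumerate}
\item The forward strings, the backward strings, and the indecomposable bands with a given eigenvalue form families, called tubes. Both $\Hom$ and $\Ext^1$ vanish between different tubes. Sums of members of tubes are called regular.
\item The remaining strings are preprojective or preinjective. If $P$ is preprojective, $R$ regular and $I$ preinjective, then $\Hom(R,P)$, $\Hom(I,R)$, $\Ext^1(P,R)$ and $\Ext^1(R,I)$ vanish.
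\item On any finite set of indecomposables there is an integer function $\eta$, zero on the regular ones, such that $\eta(X)>\eta(X')$ whenever $\Ext^1(X,X')\neq0$ and $X,X'$ are not both regular. In particular, strings that are not regular have no self-extensions.
\end{enumerate}
\end{prop}

\begin{thm}[\cite{Bon,Zwa99}]\label{t:hom}
A point $\phi\in\Rep$ lies in $\Omega_M$ if and only if $\hom(X,\phi)\ge\hom(X,M)$ for every indecomposable $X$.
\end{thm}

Bongartz proves this when $Q$ is not an oriented cycle. For an oriented cycle, $M$ and $\phi$ are both killed by a nonzero polynomial in the sum of the paths of length $n$. They are therefore modules over an algebra of finite representation type, and Zwara's theorem for such algebras applies.

We shall use transversal slices in the following form. Decompose $M'\in\Rep$ as a sum of indecomposables $S_j$, and let $T'\subset G$ be the torus that scales the summands. Choose a $T'$-stable complement $E\cong\Ext^1(M',M')$ to the tangent space of the orbit, and call $\Sigma=M'+E$ a \textbf{slice}. The action map $G\times\Sigma\to\Rep$ is smooth near $(1,M')$. The fixed locus $\Sigma^{T'}$ is a product of slices for the $S_j$, and these may be chosen freely.

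\section{Deformations of forward strings}

The backward arrows of a representation are all invertible exactly when it is a sum of forward strings and bands. Inverting those arrows turns it into a representation of the oriented $n$-cycle, without changing any $\Hom$ spaces. Write $|S|=e-s+1$ for the dimension of $S=S[s,e]$. If $S$ and $S'=S[s',e']$ are forward, then counting the possible images of a map gives
\begin{equation}\label{e:hom}
 \hom(S,S')=\#\{j: 1\le j\le\min(|S|,|S'|),\ j\equiv e'-s+1 \bmod n\}.
\end{equation}

Let $S=S[s,e]$ be forward and put $m=\lfloor|S|/n\rfloor$. For a monic polynomial $d=t^m-\sum_{j=1}^mc_jt^{m-j}$, define $S(d)$ by letting $a_{e+1}$ send $b_e$ to $\sum_jc_jb_{e+1-jn}$ instead of to zero.

\begin{lemma}\label{l:slice}
The representations $S(d)$ form a slice at $S$. If $d=t^{m-k}\bar d$ with $\bar d(0)\ne0$, then $S(d)$ is the sum of $S[s,e-kn]$ and the band whose monodromy is the companion matrix of $\bar d$.
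\end{lemma}

\begin{proof}
The monodromy of $S(d)$ at the vertex $e+1$ is the companion matrix of $d$. The coefficients of its characteristic polynomial are $G$-invariant regular functions near $S$, and they restrict to coordinates on the family. So the family is an affine space of dimension $m$ that has no nonzero tangent vector in common with the orbit of $S$. By \eqref{e:hom} we have $\hom(S,S)=\lceil|S|/n\rceil$. Also $\langle S,S\rangle$ is $0$ if $n$ divides $|S|$, and $1$ otherwise. Hence $\dim\Ext^1(S,S)=m$, which proves the first claim.

Over the oriented cycle, $S(d)$ is generated by $b_s$. Its nilpotent summand is therefore generated by one vector at the vertex $s$, and is a string starting there. The second claim follows by counting dimensions.
\end{proof}

Backward strings have mirror image slices, in which the nonzero roots of $d$ are the inverses of the eigenvalues of the band.

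\begin{lemma}\label{l:unique}
Let $N'$ be a sum of strings with $\dim\Omega_{N'}=\dim\Omega_M$. There is at most one way to replace each forward summand $S$ of $N'$ by some $S(d_S)$ so as to obtain a representation isomorphic to $M$. If there is a way, then $N'$ is a lengthening of $M$.
\end{lemma}

\begin{proof}
Suppose $(d_S)$ is such a choice. Multiplying all roots by a scalar that tends to zero shows that the replacement cannot increase $\hom$ between any ordered pair of summands. Since $\hom(M,M)=\hom(N',N')$, it preserves all these numbers.

Take forward summands $S,S'$, with polynomials $d,d'$ having $k,k'$ nonzero roots. Let $h$ and $h'$ count the positive integers in the residue class of \eqref{e:hom} that are at most $|S|$ and $|S'|$, respectively. By Lemma~\ref{l:slice},
\begin{equation}\label{e:min}
 \min(h,h')=\min(h-k,h'-k')+\deg\gcd(\bar d,\bar d').
\end{equation}
The right side is at most $\min(h-k,h'-k')+\min(k,k')\le\min(h,h')$. So one of $\bar d,\bar d'$ divides the other. The nonconstant $\bar d_S$ are therefore the invariant factors of the band in $M$, and $N'$ is a lengthening. Moreover $d_S$ is determined by $k_S=\deg\bar d_S$.

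It remains to determine $k_S$. Suppose that $S$ and $S'$ start at the same vertex and that $k>k'$. Then \eqref{e:min} reads $\min(h,h')=\min(h-k+k',h')$, which forces $h-k\ge h'-k'$. The residue class is now that of $|S'|$, so $|S|-kn\ge|S'|-k'n$. Thus, among forward summands starting at one vertex, the pairs $(|S|-k_Sn,\,k_S)$ are totally ordered componentwise. Sorting these summands by $|S|$ therefore also sorts the numbers $|S|-k_Sn$. Those numbers are the dimensions of the forward strings of $M$ that start at this vertex, padded with zeros. Hence each $k_S$ is determined.
\end{proof}

\section{Flags attached to sums of strings}

Let $G\times G$ act on $\Rep$ as follows: for $(g,h)\in G\times G$, the matrix $g_i$ changes the basis of $V_i$ for the arrow $a_i$, and $h_i$ changes it for the arrow $a_{i+1}$. Explicitly,
\[
 \phi_{a_i}\mapsto h_{i-1}\phi_{a_i}g_i^{-1}\quad\text{(forward)},\qquad
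 \phi_{a_i}\mapsto g_i\phi_{a_i}h_{i-1}^{-1}\quad\text{(backward)}.
\]
The diagonal acts as $G$, and $\OO(\ww)$ is the closure of the $B_+\times B_-$ orbit of $\ww$.

\begin{prop}\label{p:collapse}
Let $N$ be a sum of strings. There are a parabolic subgroup $P\supseteq B_+$ of $G$ and a $P\times P$-stable subspace $Y\subseteq\Rep$ with the following properties.
\begin{enumerate}
\item $Y$ is defined by the vanishing of some rectangles in the southwest corners of the matrices.
\item $Y$ has a dense open $P\times P$-stable subset $Y^\circ$ whose points are isomorphic to $N$.
\item $\Omega_N=G\cdot Y$ and $\dim\Omega_N=\dim G/P+\dim Y$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\phi\in\Rep$ and integers $i\le e+1$, define subspaces $K_{i,e}(\phi)\subseteq V_i$ by descending induction on $i$. Let $K_{e+1,e}$ be $0$ if $a_{e+1}$ is forward and $V_{e+1}$ if it is backward. Let $K_{i,e}$ be the preimage of $K_{i+1,e}$ under $a_{i+1}$ if this arrow is forward, and its image otherwise.

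Define a total order $\prec$ on $\ZZ$. First come the $e$ with $a_{e+1}$ backward, in increasing order, and then the $e$ with $a_{e+1}$ forward, in decreasing order. Among all $e\ge i$, the integer $i$ is then $\prec$-largest if $a_{i+1}$ is forward and $\prec$-smallest otherwise. For a basis vector of a string at the vertex $i$, index the string so that the vector is $b_i$, and call the last index its \emph{end}. By induction, for a sum of strings $K_{i,e}$ is spanned by the basis vectors with end $\succeq e$ if $a_{e+1}$ is forward, and by those with end $\succ e$ otherwise. A band contributes nothing in the first case and everything in the second. Hence the dimensions of the $K_{i,e}(\phi)$ determine how many strings of $\phi$ pass through $i$ and end at $e$. So $\phi\cong N$ if and only if these dimensions are the same as for $N$.

Choose a lacing diagram $\ww\cong N$ whose basis vectors at each vertex are sorted by increasing end. Each $K_{i,e}(\ww)$ is spanned by the last few basis vectors, so the stabilizer $P$ of all these subspaces contains $B_+$. By the previous paragraph, the orbit $Y^\circ=P\cdot\ww$ is the set of $\phi$ with $K_{i,e}(\phi)=K_{i,e}(\ww)$ for all $i,e$.

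Let $Y$ be the space of $\phi$ such that, for all $i\le e$, the arrow $a_{i+1}$ maps one of $K_{i,e}(\ww)$ and $K_{i+1,e}(\ww)$ into the other, according to its direction. This gives (1). Inside $Y$, the set $Y^\circ$ is defined by the injectivity or surjectivity of finitely many induced maps, which gives (2). Finally, $G\cdot Y$ is closed because $G/P$ is proper, and the stabilizer of $\ww$ lies in $P$. This gives (3).
\end{proof}

\part{Degeneration of sums of strings}

\section{Components are minimal lacing diagrams}

Let $\rho(t)\in T$ have entries $t,t^2,\dots,t^{r_i}$ at the vertex $i$, and put $\gamma(t)=(\rho(t),\rho(t)^{-1})\in G\times G$. For a closed subscheme $\Omega\subseteq\Rep$, write $\Omega(0)$ for the flat limit of $\gamma(t)\Omega$ as $t\to0$. Its ideal is spanned by the lowest terms of the equations of $\Omega$ for the grading
\[
 \omega(z^a_{\alpha\beta})=\alpha+\beta\quad\text{(forward)},\qquad
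 \omega(z^a_{\alpha\beta})=-\alpha-\beta\quad\text{(backward)}.
\]

\begin{prop}\label{p:components}
Let $N$ be a sum of strings. The members of $W(N)$ have length $\codim\Omega_N$, and $\Omega_N(0)=\bigcup_{\ww\in W(N)}\OO(\ww)$ as a set.
\end{prop}

\begin{proof}
For $u\in U_+$, the element $(u,\rho(t)^{-2}u\rho(t)^2)$ lies in the conjugate of the diagonal by $\gamma(t)$, and it tends to $(u,1)$. Similarly $(1,v)$ is such a limit for $v\in U_-$. So the limit of any $G$-stable subvariety of a $G\times G$-variety is stable under $U_+\times U_-$.

Let $\ww\cong N$ be a lacing diagram. Rescaling its nonzero entries does not change its isomorphism class. Thus $(T\times T)\ww$ lies in every $\gamma(t)\Omega_N$, and hence $\OO(\ww)\subseteq\Omega_N(0)$. In particular $\ell(\ww)\ge\codim\Omega_N$. Since $\Omega_N(0)$ has pure dimension $\dim\Omega_N$, it remains to show that each of its components has the form $\OO(\ww)$ with $\ww\cong N$.

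Take $P$ and $Y$ from Proposition~\ref{p:collapse}. The bundle $(G\times G)\times^{P\times P}Y$ maps properly to $\Rep$, and its restriction to the diagonal of $G/P\times G/P$ has image $\Omega_N$. The limit of that diagonal contains $(\sigma P,\sigma P)$ for every $\sigma$ in the Weyl group, so it contains $\overline{B_+\sigma P}/P\times\overline{B_-\sigma P}/P$. These pieces account for the whole class of the diagonal, so there are no others. Therefore each component of $\Omega_N(0)$ is the closure of $(B_+\sigma\times B_-\sigma)Y$ for some minimal coset representative $\sigma$.

Let $w_0$ be the longest element, and let $\sigma'$ be the minimal representative of the coset $w_0\sigma P$. Then $\ell(\sigma)+\ell(\sigma')=\dim G/P$. The translate of our component by $(1,w_0)$ is obtained from $Y$ by applying minimal parabolic subgroups of $G\times G$ along reduced words for $\sigma$ and $\sigma'$. By Proposition~\ref{p:collapse}(3), every step raises the dimension.

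The dense $B_+\times B_+$ orbit in $Y$ contains a lacing diagram $\ww'\in Y^\circ$. A minimal parabolic subgroup mixes two adjacent rows or columns of one matrix. Its orbit through a lacing diagram is the union of the Borel orbits through that diagram and through the diagram with those rows or columns exchanged. So each step makes the exchange, and our component is $\OO(\ww)$ for $\ww=(\sigma,w_0\sigma')\ww'$. As $w_0\sigma'\in\sigma P$, we have $\ww\in(\sigma,\sigma)Y^\circ$, and so $\ww\cong N$.
\end{proof}

\section{A Frobenius splitting}

We now fix the term order. Compare monomials first by their degree in the entries of $a_1$, then by total degree, then by $-\omega$, and last by a term order that selects the antidiagonal term of every minor of every $\phi_a$.

In this section $\kk$ has characteristic $p>0$. On a polynomial ring with variables $z$, let $\Tr$ be the $p^{-1}$-linear map that sends $\mathbf m^p\prod z^{p-1}$ to $\mathbf m$ for each monomial $\mathbf m$, and kills the other monomials. It maps the Frobenius power $J^{[p]}$ of any ideal $J$ into $J$. A minor is \textbf{solid} if its rows are consecutive and its columns are consecutive.

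\begin{lemma}\label{l:fedder}
Let $J$ be generated by the entries of a matrix that lie in a rectangle at its northwest or southeast corner. If $g$ is a product of solid minors whose antidiagonals together cover the rectangle, then $g^{p-1}J\subseteq J^{[p]}$.
\end{lemma}

\begin{proof}
Suppose a solid minor of size $k$ shares $i$ rows and $j$ columns with the rectangle. Its antidiagonal has $\max(0,i+j-k)$ cells in the rectangle, and each of its terms has at least that many factors there. So $g\in J^q$, where $q$ is the area of the rectangle. Since $J$ has $q$ generators, $J^{(p-1)q+1}\subseteq J^{[p]}$.
\end{proof}

\begin{prop}\label{p:split}
There is $\chi\in\kk[\Rep]$, with leading monomial $\prod z^{p-1}$, such that $h\mapsto\Tr(\chi h)$ is a Frobenius splitting that preserves the ideal of $\Omega_N$ for every sum of strings $N$.
\end{prop}

\begin{proof}
Each antidiagonal line of cells in a rectangular matrix is the antidiagonal of one solid minor. Let $f(\phi)$ be the product of all these minors over all arrows. Its leading monomial is $\prod z$. On the affine space $U_-\times U_+\times\Rep$, put
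\[
 F(u,v,\phi)=\theta(u,v)\,f\big((u,v)^{-1}\phi\big),
\]
where $\theta$ is the product over all $i$ of the northwest minors of $v_i^{-1}u_i$ of sizes $1,\dots,r_i-1$. Let $\psi(h)=\Tr(F^{p-1}h)$. Let $\chi(\phi)$ be the coefficient of $(\prod u\prod v)^{p-1}$ in $F^{p-1}$, the products running over the coordinates on $U_-$ and $U_+$.

\emph{Step 1: $\psi(h)=\Tr(\chi h)$ for $h\in\kk[\Rep]$.} View $U_-\times U_+$ as a chart of $G/B_+\times G/B_-$. For a forward arrow $a_i$, the matrix in $(u,v)^{-1}\phi$ is $v_{i-1}^{-1}\phi_{a_i}u_i$. A minor of $u_i$ on the columns $\beta,\dots,\beta'$ is zero or equal to a minor on the columns $1,\dots,\beta'$, that is, to a Pl\"ucker coordinate. Each $\beta'<r_i$ is the last column of at most one antidiagonal. So, by the Cauchy--Binet formula, $f((u,v)^{-1}\phi)$ uses at most one Pl\"ucker coordinate of each size from $u_i$ in each term. The same holds for $v_{i-1}$ by transposition, for backward arrows by rotation, and for $\theta$ directly.

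The anticanonical bundle of a flag variety is the product of the squares of its Pl\"ucker bundles. Hence the coefficients of $F^{p-1}$, as a polynomial in $\phi$, extend to global sections of the $(p-1)$st anticanonical power. By \cite[Section~1.3]{BK}, applying $\Tr$ in the variables $u,v$ to such a section gives a global regular function, hence a constant. This proves the claim.

\emph{Step 2: the leading monomial of $\chi$.} Extend $\omega$ by giving the $(\alpha,\beta)$ entries of $u_i$ and $v_i$ degree $-|\alpha-\beta|$. Each entry of $(u,v)^{-1}\phi$ is then homogeneous, of the same degree as the corresponding entry of $\phi$. In the Cauchy--Binet expansion of a northwest minor of $v_i^{-1}u_i$, the term of lowest degree uses the last rows of $u_i$. So the lowest part $\theta_0$ of $\theta$ is, up to sign, the product of the proper southwest minors of the $u_i$ and the proper northeast minors of the $v_i$.

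The main diagonals of these minors partition the coordinates $u,v$. Each main diagonal is the unique term of its minor that minimizes $\sum(\alpha-\beta)^2$. Thus $(\prod u\prod v)^{p-1}$ has coefficient $1$ in $\theta_0^{p-1}$. No proper divisor of it occurs there, by homogeneity. It follows that the lowest part of $\chi$ for $\omega$ is $f^{p-1}$. Since $\chi$ is homogeneous in the entries of each arrow, its leading monomial is $\prod z^{p-1}$, and $\psi(1)=1$. So $\psi$ is a splitting.

\emph{Step 3: compatibility.} Take $Y$ from Proposition~\ref{p:collapse}. The subspace $(1,w_0)Y$ is defined by northwest rectangles for forward arrows and southeast rectangles for backward arrows. Let $J$ be generated by the entries of $(u,v)^{-1}\phi$ in these rectangles, together with the entries of each $v_i^{-1}u_i$ strictly above its main antidiagonal. Lemma~\ref{l:fedder} gives $F^{p-1}J\subseteq J^{[p]}$. So $\psi(J)\subseteq J$, and $J$ is radical because $\psi(h^p)=h$.

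The zero set of $J$ is given by $vw_0\in uB_+$ and $\phi\in(u,vw_0)Y=u\cdot Y$. Here $u$ ranges over a dense open subset of $U_-$, so this set projects onto a dense subset of $G\cdot Y=\Omega_N$. The ideal of $\Omega_N$ is therefore $J\cap\kk[\Rep]$, and $\psi$ preserves it by Step~1.
\end{proof}

\begin{cor}\label{c:squarefree}
A reduced union of orbit closures of sums of strings is Frobenius split and has a squarefree initial ideal.
\end{cor}

\begin{proof}
The splitting preserves the ideal $I$ of the union. We now argue as in \cite{Knu}. The map $\Tr$ preserves the order of the monomials that it does not kill. So if $h\in I$ has leading monomial $\mathbf m^p$, then $\Tr(\chi h)\in I$ has leading monomial $\mathbf m$. Hence $\IN I$ is radical.
\end{proof}

\part{Degeneration of arbitrary orbits}

\section{Sending the eigenvalues to zero}

Let $M$ be arbitrary. For $c\ne0$, obtain $M_c$ by multiplying the arrow $a_1$ by $c$. This keeps the strings and multiplies the monodromy of the band by $c$. Below, $\lambda$ always denotes an eigenvalue of the band in $M$. Let $\XX\subseteq\Rep\times\Aff^1$ be the closure of the set of pairs $(g\cdot M_c,c)$, and let $L_M$ be its scheme-theoretic fibre over $c=0$. The ideal of $L_M$ is spanned by the parts of highest degree in $a_1$ of the equations of $\Omega_M$. The scheme $L_M$ has pure dimension $\dim\Omega_M$.

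\begin{prop}\label{p:limit}
Every lengthening of $M$ lies in $L_M$. Every component of $L_M$ is the orbit closure of a lengthening, and $L_M$ is generically reduced.
\end{prop}

\begin{proof}
Given a lengthening, deform its $j$th lengthened string $S$ to $S(d)$, where $\bar d$ is the $j$th invariant factor for $M_c$. By Lemma~\ref{l:slice} the result is isomorphic to $M_c$. It tends to the lengthening as $c\to0$, which proves the first claim.

Let $M'$ be a point that lies on only one component of $L_M$ and has maximal orbit dimension in that component. Take a slice $\Sigma$ at $M'$, with its torus $T'$, and put $\XX_\Sigma=\XX\cap(\Sigma\times\Aff^1)$. The map $G\times\XX_\Sigma\to\XX$ is smooth near our point. So near $(M',0)$ the scheme $\XX_\Sigma$ is reduced, and the pairs $(\phi,c)$ with $c\neq0$ and $\phi\cong M_c$ are dense in it.

We claim that $T'$ acts trivially on each component of $\XX_\Sigma$ through $(M',0)$. The orbits in $L_M$ near $M'$ are transversal to $\Sigma$ and have complementary dimension. They meet $\Sigma$ in isolated points, which $T'$ must fix. Now let $A$ be the coordinate ring of the component and $\mathfrak m$ the ideal of $(M',0)$. We have just seen that the linear coordinates on $\Sigma$ of nonzero $T'$-weight are nilpotent in $A_{\mathfrak m}/cA_{\mathfrak m}$. So the weights of $A/(cA+\mathfrak m^j)$ lie in a finite set independent of $j$. The same set contains the weights of $A/\mathfrak m^j$, because $c$ has weight zero. It then contains the weights of $A$, because $\bigcap\mathfrak m^j=0$. A domain with finitely many weights has only the weight zero, which proves the claim.

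A general point of such a component thus decomposes $M_c$ as a sum of deformations of the summands of $M'$. If one of the latter were a band, the determinant of the monodromy of its deformation would be a constant times a positive power of $c$. This determinant does not vanish at $M'$, so $M'$ is a sum of strings. There are finitely many sums of strings in $\Rep$, so our component of $L_M$ is $\Omega_{M'}$.

Choose the slices of the summands as in Lemma~\ref{l:slice}. Strings that are not regular do not deform. A backward string does not deform along the component either, since the nonzero roots of its polynomial would have the form $(c\lambda)^{-1}$, with a pole at $c=0$. So only forward strings deform. By Lemma~\ref{l:unique}, $M'$ is a lengthening, and near $(M',0)$ the scheme $\XX_\Sigma$ is the single section over $\Aff^1$ from the first paragraph. Its fibre at $c=0$ is a reduced point, so $L_M$ is reduced at $M'$.
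\end{proof}

\section{Chains of subrepresentations}

This section concerns the oriented $n$-cycle. We need one result from the theory of local models.

\begin{thm}[\cite{Gor}]\label{t:gortz}
Consider the scheme of lists $(A_1,\dots,A_n,c)$, consisting of $k\times k$ matrices and a scalar, such that all $n$ cyclic rotations of the product $A_1\cdots A_n$ equal $c$ times the identity. It is flat over the $c$-line and has reduced fibres.
\end{thm}

This is clear if $n=1$ or $c\ne0$. Over $\kk[[c]]$, the scheme is an open subset of the standard local model for $GL_{nk}$, taken for a lattice chain with steps of size $k$ and quotients of rank $k$. It is the subset where the $k$ new generators of each lattice give a basis of its quotient. G\"ortz proves that standard local models are flat with reduced special fibre.

\begin{lemma}\label{l:connected}
Let $R$ be a sum of strings for the oriented cycle, and let $k_1,\dots,k_q$ be positive integers. Let $C$ be a closed set of representations that is stable under change of basis. Consider the chains of subrepresentations $0=K^0\subset\dots\subset K^q\subseteq R$ such that $R/K^q$ belongs to $C$, and each $K^j/K^{j-1}$ has dimension $k_j$ at every vertex and is killed by the paths of length $n$. The variety of these chains is connected or empty.
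\end{lemma}

\begin{proof}
It suffices to treat $q=1$. Indeed, the map recording $K^1$ is proper, and its fibres are connected by induction. Its image is the variety for $q=1$ and the closed set of representations that admit a chain for $k_2,\dots,k_q$ and $C$. So let $\mathcal G$ be the variety for $q=1$ and $k_1=k$, and assume that it is not empty.

The \emph{depth} of the vector $b_j$ in $S[s,e]$ is $j-s$. Let $R^{\ge d}$ be the span of the basis vectors of depth at least $d$. On $R/K$, the path of length $d$ ending at $i$ has rank $\dim R_i^{\ge d}-\dim(K_i\cap R_i^{\ge d})$. The number $\hom(S,R/K)$, for a string $S$, is the dimension of the kernel of a path. Theorem~\ref{t:hom} therefore gives the following.
\begin{itemize}
\item[($*$)] Let $K\in\mathcal G$, and let $K'$ be a subrepresentation of the same dimensions that is killed by the paths of length $n$. If $\dim(K'_i\cap R_i^{\ge d})\ge\dim(K_i\cap R_i^{\ge d})$ for all $i,d$, then $K'\in\mathcal G$.
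\end{itemize}

Number the strings of $R$ from $1$ to $D$. Give a basis vector of depth $d$ in string $j$ the weight $Dd+j$. The resulting action of $\kk^*$ rescales the arrows, so by ($*$) it preserves $\mathcal G$. Since $\mathcal G$ is projective and the weights are distinct, every point of $\mathcal G$ is connected to one spanned by basis vectors.

Call a basis vector \emph{eligible} if it is among the last $n$ of its string. These vectors span the part of $R$ killed by the paths of length $n$. Let $K^\circ$ be spanned by the $k$ heaviest eligible vectors at each vertex. This is a subrepresentation. To see this, let $b$ be one of its basis vectors, with nonzero successor $b^+$. An eligible vector heavier than $b^+$, at the same vertex, has a predecessor heavier than $b$. So its string has an eligible vector heavier than $b$ at the vertex of $b$. There are fewer than $k$ such strings, so $b^+\in K^\circ$.

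Let $K\in\mathcal G$ be spanned by basis vectors, with $K\ne K^\circ$. Both $K$ and $K^\circ$ meet each string in a final segment. So the basis vectors in $K$ but not $K^\circ$ form \emph{surplus} runs, and those in $K^\circ$ but not $K$ form \emph{missing} runs. Each string contains at most one run, and the two kinds cover each vertex equally often. Take a longest run. If it is a surplus run, take a missing run through its first vertex. If it is a missing run, take a surplus run through its last vertex. Either way we find an initial segment $b_1,\dots,b_h$ of a surplus run and a final segment $b'_1,\dots,b'_h$ of a missing run, with $b_j$ and $b'_j$ at the same vertex.

For $(\xi:\xi')\in\mathbb P^1$, replace each $b_j$ in the basis of $K$ by $\xi b_j+\xi'b'_j$. The result is a subrepresentation, because $b_1$ has no predecessor in $K$ and the successors of $b_h$ and $b'_h$ lie in the unchanged part of $K$. It belongs to $\mathcal G$ by ($*$), because $b'_j$ is heavier than $b_j$. At $(0:1)$ it shares more basis vectors with $K^\circ$ than $K$ does. By induction $K$ is connected to $K^\circ$.
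\end{proof}

\section{The limit is reduced}

Let $A=\kk[\XX]$, and let $A'$ be the integral closure of $A$ in $A[1/c]$. The map $\XX'=\Spec A'\to\XX$ is finite and $G$-equivariant, and it is an isomorphism over $c\ne0$. Suppose $Z\to\XX$ is a morphism and $c$ is a nonzerodivisor on $Z$. If $Z$ is normal, or if its fibre over $c=0$ is reduced, then $\OO_Z$ is integrally closed in $\OO_Z[1/c]$. In both cases the morphism lifts uniquely to $\XX'$.

\begin{prop}\label{p:bijective}
The map $\XX'\to\XX$ is bijective.
\end{prop}

\begin{proof}
Fix $M'\in L_M$. An \emph{arc} is a morphism $\Spec\kk[[\tau]]\to\XX$ that sends the closed point to $(M',0)$ and has $c(\tau)\ne0$. Its \emph{centre} is the image of the closed point under the lift to $\XX'$. Every point over $(M',0)$ is the centre of an arc, as one sees by passing a curve through it. We must show that all arcs have the same centre.

Suppose a morphism $\Spec\kk[s][[\tau]]\to\XX$ has $c=c(\tau)\ne0$ and sends the line $\tau=0$ to $(M',0)$. Its lift maps that line to a finite set, so the arcs $s=0$ and $s=1$ have the same centre. We call this a \emph{homotopy}. Write $M'=R_0\oplus R'_0\oplus P'\oplus I'$. Here $R_0$ is the sum of the forward strings, $R'_0$ is the rest of the regular part, $P'$ is preprojective and $I'$ is preinjective.

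\emph{Step 1: splitting the arc.} Take a slice $\Sigma=M'+E$. By smoothness, an arc can be moved into $\Sigma$ by some $g(\tau)\in G(\kk[[\tau]])$ with $g(0)=1$. This does not change its centre. Proposition~\ref{p:tame}(3) gives a cocharacter of $T'$ with nonnegative weights on $E$, whose zero weight space consists of the extensions between regular summands. Acting by it is a homotopy. There are no extensions between $R_0$ and $R'_0$, so we may assume that the arc is
\[
 R(\tau)\oplus R'(\tau)\oplus P'\oplus I',\qquad R(0)=R_0,\quad R'(0)=R'_0 .
\]

\emph{Step 2: separating the conditions.} Work over any algebraically closed extension of $\kk$, with $c\ne0$. Let $R$ and $R'$ have the dimensions of $R_0$ and $R'_0$. Assume that the backward arrows of $R$ and the forward arrows of $R'$ are invertible, and that no band in $R'$ has an eigenvalue $c\lambda$.

Let $I$ be the preinjective part of $M$. Put $\varepsilon=\langle\delta,I'\rangle-\langle\delta,I\rangle$, where $\delta=(1,\dots,1)$. A band $X$ of dimension vector $j\delta$ has $\hom(X,I')-\hom(X,I)=j\varepsilon$. Let $\kappa^\lambda$ be the conjugate of the partition formed by the Jordan blocks of $M$ at $\lambda$. By Proposition~\ref{p:tame} and Theorem~\ref{t:hom}, the sum $R\oplus R'\oplus P'\oplus I'$ lies in $\Omega_{M_c}$ if and only if the following hold.
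\begin{enumerate}
\item[(i)] We have $\varepsilon\ge0$, and the inequalities of Theorem~\ref{t:hom} hold for preprojective and preinjective $X$. These conditions do not depend on $R$, $R'$ or $c$.
\item[(ii)] $\hom(X,R')\ge\hom(X,M)-\hom(X,I')$ for all backward strings $X$.
\item[(iii)] $\hom(X,R)\ge\hom(X,M)-\hom(X,I')$ for all forward strings $X$.
\item[(iv)] The monodromy $\Phi$ of $R$ has $\dim\ker(\Phi-c\lambda)^j\ge\sum_{i\le j}(\kappa^\lambda_i-\varepsilon)$ for all $\lambda$ and $j$.
\end{enumerate}
The condition $\varepsilon\ge0$ accounts for all bands $X$ with other eigenvalues.

Both $R'(\tau)$ and $R'(s\tau)$ satisfy our assumption on eigenvalues, because their inverse monodromies have power series entries while $(c\lambda)^{-1}$ has a pole. They have the same values of $\hom(X,-)$ on strings. So replacing $R'(\tau)$ by $R'(s\tau)$ is a homotopy, and we may assume $R'(\tau)=R'_0$. In particular (i) and (ii) hold for $R'_0$.

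\emph{Step 3: one parameter space for the remaining arcs.} List the positive numbers among all the $\kappa^\lambda_i-\varepsilon$ as $k_1\ge\dots\ge k_q$, with corresponding eigenvalues $\lambda_1,\dots,\lambda_q$. View $R$ as a representation of the oriented cycle. We claim that (iv) holds if and only if there is a chain $0=K^0\subset\dots\subset K^q\subseteq R$ such that $K^j/K^{j-1}$ has dimension $k_j$ at every vertex, with every path of length $n$ acting on it as $c\lambda_j$.

Such a chain clearly implies (iv). Conversely, kernels grow with $j$, so (iv) remains true when its negative terms are omitted. For each $\lambda$, choose a subspace of dimension $\sum_i\max(0,\kappa_i^\lambda-\varepsilon)$ lying between the kernels of two consecutive powers of $\Phi-c\lambda$. On it, $\Phi-c\lambda$ lies in the closure of the nilpotent class whose successive kernels grow by the positive numbers $\kappa_i^\lambda-\varepsilon$. Every point of this closure has a flag of the required kind, since having one is a closed condition. This proves the claim.

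Let $Z$ be the scheme of triples $(R,c,K^\bullet)$, where $c$ is now arbitrary, $K^\bullet$ is a chain as above, and $R/K^q$ lies in the reduced closed set $C$ defined by (iii). Locally over the variety of flags, $Z$ is the product of $C$, a smooth variety, and a fibre product over $\Aff^1$ of schemes from Theorem~\ref{t:gortz}. So $Z$ is flat over $\Aff^1$ with reduced fibres. Restrict it to the open set where the inverted backward arrows of $R$ are invertible.

For $c\ne0$ the representation $K^q$ is a band, so (iii) holds for $R$ exactly when it holds for $R/K^q$. By Step~2, the map
\[
 (R,c,K^\bullet)\mapsto(R\oplus R'_0\oplus P'\oplus I',\,c)
\]
lands in $\XX$ for all but finitely many $c$. By flatness it maps all of $Z$ to $\XX$, and it lifts to $\XX'$. Forgetting $K^\bullet$ is a proper map, so every arc from Step~2 lifts to $Z$ after a finite extension of $\kk[[\tau]]$. Its centre therefore lies in the image of the fibre of $Z$ over $(R_0,0)$. That fibre is connected by Lemma~\ref{l:connected}, so its image is a single point.
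\end{proof}

\begin{thm}\label{t:main}
For every $M$, in every characteristic, the schemes $L_M$ and $L_M(0)$ are reduced. Moreover
\[
 L_M(0)=\bigcup_{\ww\in W(M)}\OO(\ww)\qquad\text{and}\qquad
 \IN I(\Omega_M)=\bigcap_{D\in\RP(M)}\langle D\rangle .
\]
Consequently the component and pipe formulae hold.
\end{thm}

\begin{proof}
Assume first that the characteristic is positive. The ring $A'/cA'$ embeds in $\tilde A/c\tilde A$, where $\tilde A$ is the normalization of $A$. The latter ring has no embedded primes. By Proposition~\ref{p:limit}, $A$ is a discrete valuation ring with uniformizer $c$ at each generic point of $L_M$. So $\tilde A/c\tilde A$ and $A'/cA'$ are reduced. The finite map from $\Spec A'/cA'$ to $(L_M)_{\rm red}$ is birational for the same reason, and it is bijective by Proposition~\ref{p:bijective}.

The target is Frobenius split by Corollary~\ref{c:squarefree}. Split schemes are weakly normal \cite[Proposition~1.2.5]{BK}, which means that every such map is an isomorphism. Hence $A'=A+cA'$. Since $A'/A$ is killed by a power of $c$, we get $A'=A$, and $L_M$ is reduced. By the definition of the term order, $\IN I(\Omega_M)=\IN I(L_M)$. This ideal is squarefree by Corollary~\ref{c:squarefree}.

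In characteristic zero, choose a finitely generated subring of $\kk$ that contains the entries of $M$ and the coefficients of a monic Gr\"obner basis of $I(\Omega_M)$. At a general maximal ideal of this subring, the basis reduces to a Gr\"obner basis with the same leading monomials. The scheme it defines is geometrically integral and is dominated by the orbit map, so it is the orbit closure of the reduction of $M$. Thus $\IN I(\Omega_M)$ is squarefree in characteristic zero too.

The ideal of $L_M$ has the same initial ideal as that of $\Omega_M$, so it is radical. It is then homogeneous by Proposition~\ref{p:limit}. So the ideal of $L_M(0)$ also has this initial ideal, and is radical. Propositions~\ref{p:limit} and~\ref{p:components} identify $L_M(0)$ as the stated union. They also show that $W(M)$ is the disjoint union of the $W(N')$ over the components $\Omega_{N'}$ of $L_M$.

Finally, the initial scheme of a union is supported on the union of the initial schemes. By \cite[Theorem~B]{KM}, the antidiagonal initial scheme of a matrix Schubert variety is the union of the coordinate subspaces given by its reduced pipe dreams. This gives the second equality. Equivariant classes are unchanged by Gr\"obner degeneration, and a pipe dream determines its lacing diagram, so both formulae follow.
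\end{proof}

\begin{cor}\label{c:K}
Write $[z]$ for the character of $T$ on the variable $z$. The $K$-polynomial of $\Omega_M$ is
\[
 \sum_D\ \prod_{z\in D}(1-[z])\prod_{z\notin D}[z],
\]
summed over all sets $D$ of variables that contain a member of $\RP(M)$. It depends only on the strings of $M$ and the degrees $\mu_1,\dots,\mu_l$.
\end{cor}

\begin{proof}
This is the $K$-polynomial of the Stanley--Reisner ideal in Theorem~\ref{t:main}; see \cite[Theorem~1.13]{MS}.
\end{proof}

\part{Quiver constants}

\section{Wirings}

Put $m=\max r_i$. Let $m'=m$ if $Q$ has a backward arrow, and $m'=0$ otherwise. For each vertex $i$ we draw a \textbf{slot}, with inputs on the left and outputs on the right, at the heights $1-m',\dots,r_i+m$. Between slots $i-1$ and $i$ lies \textbf{gate} $i$, which is forward or backward as $a_i$ is.
\begin{itemize}
\item A forward gate $i$ joins output $\alpha$ to input $\alpha$ for all $\alpha\le r_i$.
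\item A backward gate $i$ joins output $\alpha$ to input $\alpha+r_i-r_{i-1}$ for all $\alpha\ge1$.
\end{itemize}
Thus a forward gate leaves loose ends at the top, and a backward gate leaves them at the bottom.

A \textbf{wiring} is a list $\pi=(\pi_i)$, where $\pi_i$ permutes the heights in slot $i$ and is drawn with a wire from input $\alpha$ to output $\pi_i(\alpha)$. Its length is $\sum\ell(\pi_i)$. The wires join up into \textbf{laces}. Unroll the cylinder, so that slots and gates are indexed by $\ZZ$. A lace that is not closed then has a start gate and an end gate. This pair, up to translation by $n$, is its \textbf{span}. A lace is \textbf{trivial} if it runs from a gate to the next gate of the same direction.

\begin{defn}\label{d:wiring}
The \textbf{span} of the string $S[s,e]$ is defined as follows. It starts at gate $s$ if that gate is backward, and otherwise at the last forward gate before $s$. It ends at gate $e+1$ if that gate is forward, and otherwise at the first backward gate after $e+1$.

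For a sum of strings $N$, a wiring has \textbf{type} $N$ if it has no closed laces and the spans of its nontrivial laces are those of the summands of $N$, with multiplicity. Among all wirings whose type is a lengthening of $M$, let $\Wir(M)$ be the set of those of least length.
\end{defn}

A nonempty string is determined by its span, which is never that of a trivial lace. The type also determines the trivial laces, because the number of laces ending at each gate is fixed.

Lacing diagrams give wirings in the following way. For each backward arrow $a_i$ choose a permutation of the heights $\le r_i$ in slot $i$. For each forward arrow $a_{i+1}$ choose a permutation of the heights $\ge1$ in slot $i$. Draw the former in the left half of the slot and the latter in the right half. Call the heights $1,\dots,r_i$ in the middle of slot $i$ its \textbf{dots}. The wires joining dots of adjacent slots define a lacing diagram $\ww$, and we call the chosen permutations a \textbf{completion} of $\ww$.

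Every $\ww$ has a unique completion with $\ell(\ww)$ crossings, and its other completions have more. This is the usual minimal completion of a partial permutation. In each of its permutations, wires that do not come from dots do not cross each other. Neither do wires that do not go to dots, and a wire of both kinds crosses nothing.

\begin{lemma}\label{l:type}
A completion of $\ww$ draws a wiring of type $N$ if and only if $\ww\cong N$.
\end{lemma}

\begin{proof}
Consider a wire passing above the dots of a slot. Followed to the left, it starts at the nearest forward gate. Followed to the right, it stays above the dots until the next forward gate, where it either ends or passes through to a dot. Similarly, a wire passing below the dots ends at the next backward gate. It either starts at the previous backward gate or comes through that gate from a dot. So laces without dots are trivial. The dots on any other lace form one connected component of $\ww$. If this component is a cycle, the lace is closed. If it is a string, the lace has the span of that string.
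\end{proof}

Order the possible ends of laces by putting backward gates below forward gates, with earlier gates lower among the backward ones and higher among the forward ones. Order the possible starts in the same way, but with ``later'' in place of ``earlier''. Two unrolled laces form a \textbf{forced pair} if they share a slot, and one has a strictly lower start and a strictly higher end than the other.

\begin{prop}\label{p:minimal}
Let $N$ be a sum of strings. The least length of a wiring of type $N$ is $\codim\Omega_N$. In a wiring of this length and type, each forced pair crosses once and no other pair crosses.
\end{prop}

\begin{proof}
Two laces with different starts enter their first common slot in the order of their starts. Two laces with different ends leave their last common slot in the order of their ends. So every forced pair crosses. The number $\nu$ of forced pairs up to translation depends only on $N$, and it bounds the length from below. By Lemma~\ref{l:type} and Proposition~\ref{p:components}, some wiring of type $N$ has length at most $\codim\Omega_N$. It remains to prove $\codim\Omega_N\le\nu$.

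Number the summands of $N$. Order the nontrivial unrolled laces by their ends, then by their starts, and then by these numbers. Let $\ww\cong N$ be the lacing diagram whose dots at every vertex are in this order, and take its minimal completion.

Consider the permutation for a forward arrow $a_{i+1}$. The wires coming from dots keep their order, since the strings that stop at $i$ have the highest end. So any crossing is between a lace $\mathsf a$ that has a dot at $i$ and a lace $\mathsf b$ whose first dot is at $i+1$. After the crossing $\mathsf b$ is below $\mathsf a$, so $\mathsf b$ precedes $\mathsf a$ in our order. Now $\mathsf b$ starts at the last forward gate before $i+1$, which is strictly higher than the start of $\mathsf a$. Hence the end of $\mathsf b$ is strictly lower than that of $\mathsf a$.

For a backward arrow $a_{i+1}$, the strings that stop at $i$ have the lowest end, and the crossings are again between such laces $\mathsf a$ and $\mathsf b$. This time $\mathsf b$ emerges above $\mathsf a$, and it starts at gate $i+1$, which is strictly lower than the start of $\mathsf a$. So its end is strictly higher.

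In both cases the pair is forced, and the crossing leaves it in the order of its ends. Thus no pair crosses twice, and $\codim\Omega_N\le\ell(\ww)\le\nu$.
\end{proof}

\section{The tableau formula}

The nilCoxeter algebra of a slot has a generator $u_k$ for each pair of adjacent heights $k,k+1$. We read a word from left to right as a sequence of crossings. Its product is the basis element $u_\pi$ if it is a reduced word for $\pi$, and is zero if it is not reduced. For an alphabet $\xx=x_1,\dots,x_r$, define
\[
 \sL(\xx)=\prod_{\alpha}\prod_{k<\alpha}(1+x_\alpha u_k),\qquad
 \sH(\xx)=\prod_{\alpha}\prod_{k\ge\alpha}(1+x_\alpha u_k),\qquad
 \sA(\xx)=\prod_{\alpha}\prod_{k}(1+x_\alpha u_k),
\]
where $\alpha$ decreases from $r$ to $1$ and $k$ increases. Since distant generators commute,
\begin{equation}\label{e:LH}
 \sA(\xx)=\sL(\xx)\sH(\xx).
\end{equation}
By Fomin--Stanley \cite{FS} and Fomin--Kirillov \cite{FK}, the elements $\sA(\xx)$ commute with each other, and
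\begin{equation}\label{e:gen}
 \sA(\xx)\sA(\xx')^{-1}=\sum_\pi F_\pi(\xx-\xx')u_\pi,\qquad
 \sH(\xx)\sH(\xx')^{-1}=\sum_w\Sch_w(\xx-\xx')u_w .
\end{equation}
In the second sum $w$ permutes the positive heights, and missing variables are set to zero.

The reading word of a tableau lists its rows from bottom to top, each from left to right. By Edelman and Greene \cite{EG}, $F_\pi=\sum s_{\lambda(P)}$, summed over the tableaux $P$ with strictly increasing rows and columns whose reading word is a reduced word for $\pi$.

\begin{thm}\label{t:tableau}
For every $M$,
\[
 \QQ_M=\sum_{\pi\in\Wir(M)}\prod_iF_{\pi_i}(\yy^i)=\sum_{(P_i)\in\Tab(M)}\prod_is_{\lambda(P_i)}(\yy^i).
\]
Each tableau $P_i$ that occurs has at most $r_i$ rows.
\end{thm}

\begin{proof}
By Propositions~\ref{p:limit} and~\ref{p:minimal}, both $\QQ_M$ and $\Wir(M)$ decompose over the components of $L_M$. So we may assume that $M=N$ is a sum of strings.

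Let $\Lambda$ be the linear form on the tensor product of the $n$ nilCoxeter algebras that sends $\bigotimes u_{\pi_i}$ to $1$ if $\pi\in\Wir(N)$, and to $0$ otherwise. Consider any list of words, reduced or not. By Proposition~\ref{p:minimal}, $\Lambda$ is $1$ on their product if they have $\codim\Omega_N$ letters in all and draw a wiring of type $N$, and it is $0$ otherwise. Therefore $\Lambda$ is unchanged when a crossing slides through a gate along two wires that both pass through it.

In slot $i$, consider the element
\[
 E_i=\big[\sL(\xx^{i-1})^{-1}\sL(\xx^i)\big]\,\big[\sH(\xx^i)\sH(\xx^{i+1})^{-1}\big].
\]
The first bracket is present only if $a_i$ is backward, and the second only if $a_{i+1}$ is forward. In $\sL(\xx^{i-1})$ the variables are placed at the heights $r_i-r_{i-1}+1,\dots,r_i$. By \eqref{e:gen}, the second bracket is the generating function of the Schubert polynomials for $a_{i+1}$. Turning a word upside down and reversing it takes $\sH$ of a reversed alphabet to $\sL$. So the first bracket is the corresponding generating function for $a_i$.

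Thus $\Lambda(\bigotimes E_i)$ is a sum over the completions of type $N$ with $\codim\Omega_N$ crossings. By Lemma~\ref{l:type} and Proposition~\ref{p:components}, these are the minimal completions of the members of $W(N)$. The component formula gives $\Lambda(\bigotimes E_i)=\QQ_N$.

Now use \eqref{e:LH}. For each forward arrow $a_{i+1}$, write $\sH(\xx^{i+1})^{-1}=\sA(\xx^{i+1})^{-1}\sL(\xx^{i+1})$. The last factor only moves heights $\le r_{i+1}$, so it slides through the gate to the beginning of slot $i+1$. For each backward arrow $a_i$, write $\sL(\xx^{i-1})^{-1}=\sH(\xx^{i-1})\sA(\xx^{i-1})^{-1}$, and slide the first factor to the end of slot $i-1$. Afterwards slot $i$ contains
\[
 \big[\sA(\xx^{i-1})^{-1}\big]\;\sL(\xx^i)\sH(\xx^i)\;\big[\sA(\xx^{i+1})^{-1}\big]=\sum_\pi F_\pi(\yy^i)u_\pi ,
\]
with the brackets present under the same conditions as before. Applying $\Lambda$ proves the first equality. The second is the rule of Edelman and Greene.

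For the last claim, let $\pi\in\Wir(N)$. By Proposition~\ref{p:minimal}, the rising wire at a crossing in slot $i$ has the lower start and the higher end of the two. So it does not start at the nearest forward gate to the left, and it does not end at the nearest backward gate to the right. The number of wires in slot $i$ with these two properties depends only on the type. By the proof of Lemma~\ref{l:type}, in a completion they all pass through dots, so there are at most $r_i$ of them. Hence the code of $\pi_i$ has at most $r_i$ nonzero entries. Every shape occurring in $F_{\pi_i}$ dominates the sorted code \cite{Sta}, and so has at most $r_i$ rows.
\end{proof}

Suppose that $Q$ is not an oriented cycle. The products $\prod s_{\lambda_i}(\yy^i)$ in which each $\lambda_i$ has at most $r_i$ rows then form a basis for the $G$-equivariant Chow ring of $\Rep$. The coefficients of $\QQ_M$ in this basis are the cohomological quiver coefficients of the dual representation $M^*$ of the opposite quiver \cite[Section~3]{Buc08}. Our class of quivers is closed under taking opposites, so we obtain the following.

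\begin{cor}\label{c:buch}
If $Q$ is not an oriented cycle, then Buch's cohomological quiver coefficient $c_{(\lambda_i)}(\Omega_M)$ is the number of lists in $\Tab(M^*)$ with shapes $(\lambda_i)$.
\end{cor}

\begin{example}\label{ex:zwara}
Let $Q$ have two arrows from $0$ to $1$, and let $M=S[0,2]\oplus S[1,3]$. This is the self-dual $3\times3$ pencil of \cite{Zwa03}. The two spans are $(0,3)$ and $(-1,6)$. The first lace forms forced pairs with four translates of the second. It crosses $i$, $j$ and $k$ of them in slots $0$, $1$ and $2$, where $i+j+k=4$ and $i,k\le3$. Each of these thirteen wirings contributes $s_{(3,i)/(3-k)}(\yy^0)\,s_j(\yy^1)$. Writing the factor for $\yy^0$ first, the sum is
\[
 (3s_{31}+s_{22})\otimes1+(4s_3+2s_{21})\otimes s_1+(3s_2+s_{11})\otimes s_2+2s_1\otimes s_3+1\otimes s_4 .
\]
This agrees with the coefficients obtained by computer in \cite[Section~3]{Buc08}.
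\end{example}

\end{document}
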